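\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\tilde{\mathcal{Q}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\bvt}{\mathop{\overline{\bigotimes}}}
\DeclareMathOperator{\Sym}{Sym}

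\begin{document}

\title{Commuting operator correlations are irreducibly multipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the negative answer to the Tsirelson Problem for $n$ parties
cannot be reduced to the negative answer for fewer parties. For every
$n\geq 3$ and $\varepsilon>0$ we construct an $n$-player game with a perfect
commuting operator strategy, which is won with probability at most
$\varepsilon$ by any tensor product of commuting operator resources, each
shared by at most $n-1$ players, in an arbitrary joint state. The winning
correlation is classical across every bipartition of the players. We attach a
class of quantum models to each simplicial complex on the set of players and
prove that one class is contained in another only if the same holds for the
complexes. The corresponding operator system and C*-algebraic tensor products
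are pairwise distinct already for a contextuality scenario with five vertices.
The main tool is an inequality of Gowers type for commuting von Neumann
algebras, obtained by passing repeatedly to the standard form.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s_intro}

Quantum mechanics offers two ways of saying that several laboratories are
independent: their observables may act on different factors of a tensor
product, or they may simply commute. The Tsirelson Problem asks whether the
two descriptions predict the same correlations, up to approximation. For two
parties it is equivalent to the Connes Embedding Problem
\cite{Fritz,Junge,Ozawa}, and it was answered in the negative in \cite{JNVWY}.
The recent construction of non-hyperlinear groups \cite{Thom,ALT} has led to an
explicit counterexample, which is a linear system game \cite{GYZ}. In the
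hypergraph approach to contextuality of \cite{AFLS}, Anoussis, Chatzinikolaou
and Todorov \cite{ACT} identified the two bipartite classes $\Q_{\rm qa}$ and
$\Q_{\rm qc}$ with the state spaces of the minimal and the commuting tensor
products of universal operator systems.

A pair of commuting von Neumann algebras is therefore a resource that no amount
of tensor product entanglement can replace. With more than two parties the
tensor product assumption and the commutation assumption can be combined in
many ways, as Fritz pointed out \cite[Remark 4.2]{Fritz}, and one has to ask
whether this bipartite resource accounts for the whole difference between the
two descriptions. Suppose that the Hilbert space is a tensor product, that each
factor carries commuting algebras belonging to at most $m$ of the $n$ parties,
that each party measures jointly all the algebras it holds, and that the state
is an \emph{arbitrary} unit vector. Let $\Q^{(m)}$ be the closure of the
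resulting set of correlations. Then
\begin{equation}\label{eq_chain}
\Q_{\rm qa}=\Q^{(1)}\subseteq \Q^{(2)}\subseteq\dots\subseteq
\Q^{(n-1)}\subseteq \Q^{(n)}=\Q_{\rm qc}.
\end{equation}
The results quoted above show that the first inclusion is strict. They do not
separate the other terms, since every bipartite commuting correlation, and
everything that can be built from such correlations and multipartite
entanglement, lies in $\Q^{(2)}$.

We prove that every inclusion in (\ref{eq_chain}) is strict, with the largest
possible gap. For all $n\geq3$ and $\varepsilon>0$ there is an $n$-player game
that is won with certainty by a correlation $p\in\Q_{\rm qc}$, and with
probability at most $\varepsilon$ by every element of $\Q^{(n-1)}$
(Theorem \ref{th_main}). Moreover, $p$ is classical in the sense of Svetlichny
\cite{Svetlichny} for every division of the players into two coalitions. Thus,
viewed as a bipartite correlation across any cut, it does not violate even a
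Bell inequality.

More generally, the sets of parties allowed to share a tensor factor may form
any simplicial complex $\cK$. This gives a class $\Q_{\cK}$ of probabilistic
models, a tensor product of operator systems and a C*-norm. We determine all
inclusions between these classes: $\Q_{\cK}\subseteq\Q_{\cL}$ holds in every
scenario if and only if $\cK\subseteq\cL$ (Theorem \ref{th_equiv}). The tensor
products are all told apart by one hypergraph, the scenario $\G_{2,3}$ with two
edges and five vertices considered at the end of \cite[Section 8]{ACT}.

The closest earlier results concern networks with independent sources.
It is shown in \cite{NWRP,CWR} that the GHZ state and some of its correlations
cannot be produced by sources that each reach only some of the parties. Those
arguments rest on the independence of the sources. No independence is assumed
here, and all finite dimensional quantum correlations already belong to the
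smallest class in (\ref{eq_chain}). In the other direction, Ligthart and Gross
\cite{LG} proved that in the bilocal network the commuting model does reduce
to a tensor product of two bipartite commuting resources.

The proof has two halves. In the first, we write an operator solution of a
linear system as a family of signed permutations, and use a positive definite
function of GHZ type to distribute the signs among $n$ players. In the second,
we take a strategy from $\Q^{(n-1)}$ and eliminate the players one at a time,
replacing each by a mirror image of all the others. This leaves $2^{n-1}$
copies of the first player, at the vertices of a cube. Because no tensor factor
is shared by all the players, two opposite copies are in tensor product
position. They yield a tensor product strategy for a two-player game that
contains the original linear system game.

We use the bipartite example of \cite{GYZ} and the parallel repetition theorem
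of Dinur, Steurer and Vidick \cite{DSV} as inputs. Several ideas in the proof
also have precedents. Signed permutation strategies for two players appear in
\cite{BCLV}. In finite dimensions, a single mirror step is the canonical
purification \cite{DF}, and the accompanying estimate is the pretty good
measurement bound used in \cite{DSV}. The iteration follows the pattern of the
Cauchy--Schwarz arguments of \cite{BNS,Gowers}; see \cite{BM} for the use of
such inequalities in classical parallel repetition. The additive sharing of an
index in our game is borrowed from private information retrieval \cite{CGKS}.

The paper is arranged as follows. Section \ref{s_prel} records the results we
quote. Section \ref{s_models} defines the models and tensor products attached
to a simplicial complex. The reflection inequality is proved in
Section \ref{s_refl}. The games are constructed and analysed in
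Section \ref{s_games}, and the main theorems are deduced in
Section \ref{s_strict}.

\smallskip

Some notation will be used throughout. We set $[n]=\{1,\dots,n\}$. Inner
products are linear in the first variable, $\cB(H)$ is the algebra of bounded
operators on a Hilbert space $H$, and $\vt$ is the spatial tensor product of
von Neumann algebras. The symbol $\Ex$ denotes the uniform average over a
finite set, and $(\delta_e)_{e\in E}$ is the standard basis of $\F^E$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s_prel}

A \emph{contextuality scenario} is a finite hypergraph whose edges cover its
vertices. A \emph{positive operator representation} (POR) of it assigns a
positive operator to each vertex, so that the sum over each edge is the
identity \cite{ACT}. We assume that all scenarios admit a POR. If the edges are
disjoint we speak of a \emph{Bell scenario}, and call the edges
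\emph{questions} and their vertices \emph{answers}. A POR is then a family of
POVM's $(A_{x,a})_a$, one for each question $x$.

An $n$-player \emph{game} $\fG$ consists of $n$ Bell scenarios, a probability
distribution on the $n$-tuples of questions, and a set of winning $n$-tuples of
answers for each of them. In the \emph{parallel repetition} $\fG^k$ the players
receive $k$ independent rounds of questions at once, and have to win every
round. We write $\omega_{\rm q}(\fG)$ for the supremum of the winning
probabilities of finite dimensional tensor product strategies. Compressing the
POVM's to finite dimensional subspaces shows that infinite dimensional tensor
product strategies give the same supremum. A two-player game is a
\emph{projection game} if, given the questions and the first player's answer,
at most one answer of the second player wins.

\begin{theorem}[{\cite[Theorem 1]{DSV}}]\label{th_DSV}
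If $\fG$ is a projection game with $\omega_{\rm q}(\fG)<1$, then there is $c>0$
such that $\omega_{\rm q}(\fG^k)\leq \exp(-ck)$ for all $k\geq1$.
\end{theorem}

A \emph{linear system} is a finite family of equations over $\F$,
\[
\sum_{v\in V_e}\alpha(v)=c_e,\qquad e\in E,
\]
whose set of variables is $V=\bigcup_{e\in E}V_e$. In its \emph{game} $\fL$, a
pair $(e,v)$ with $v\in V_e$ is chosen uniformly. The first player receives $e$
and returns a solution $\alpha\in\F^{V_e}$ of that equation, the second
receives $v$ and returns a bit $a$, and they win if $a=\alpha(v)$. This is a
projection game. The \emph{solution group} $\Gamma$ has generators $g_v$,
$v\in V$, and a central generator $\jmath$, with the relations
\[
g_v^2=\jmath^2=1,\qquad g_ug_v=g_vg_u\ \ (u,v\in V_e),\qquad
\prod_{v\in V_e}g_v=\jmath^{c_e}\ \ (e\in E).
\]
We call $\jmath$ \emph{asymptotically trivial} if it is sent to $1$ by every
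homomorphism from $\Gamma$ to the unitary group of a tracial ultraproduct of
matrix algebras.

\begin{theorem}\label{th_quoted}
The following hold.
\begin{itemize}
\item[(i)] If $\jmath\neq1$, then $\fL$ has a perfect commuting operator
strategy \cite{CLS}.
\item[(ii)] If $\jmath$ is asymptotically trivial, then
$\omega_{\rm q}(\fL)<1$ \cite[Corollary 5.3]{SV}.
\item[(iii)] There is a linear system with three variables in each equation,
for which $\jmath\neq1$ and $\jmath$ is asymptotically trivial
\cite[Theorem 1.2]{GYZ}.
\end{itemize}
\end{theorem}

Parts (ii) and (iii) are stated in the sources in terms of approximate
representations; the translation to ultraproducts is \cite[Lemma 2.2]{GYZ}.
We need a small normalisation.

\begin{lemma}\label{l_system}
There is a linear system such that $|V_e|\geq3$ for all $e$, $\jmath\neq1$,
$g_v\notin\{1,\jmath\}$ for all $v$, and $\omega_{\rm q}(\fL)<1$.
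\end{lemma}

\begin{proof}
Take the system of Theorem \ref{th_quoted} (iii), with solution group
$\Gamma_0$, and replace each variable $v$ by the sum of two new variables $v'$
and $v''$. Let $\Gamma$ be the new solution group. There is a homomorphism
$\Gamma_0\to\Gamma$ with $g_v\mapsto g_{v'}g_{v''}$ and $\jmath\mapsto\jmath$.
Hence $\jmath$ is asymptotically trivial in $\Gamma$, and
Theorem \ref{th_quoted} (ii) applies. There is also a homomorphism
$\Gamma\to\Gamma_0\times\{\pm1\}$ with
\[
g_{v'}\mapsto(g_v,-1),\qquad g_{v''}\mapsto(1,-1),\qquad
\jmath\mapsto(\jmath,1).
\]
It shows that $\jmath\neq1$ and $g_{v'},g_{v''}\notin\{1,\jmath\}$.
\end{proof}

Finally we recall the standard form of a von Neumann algebra $N$; see
\cite{Haagerup} and \cite[Sections VIII.4 and IX.1]{Takesaki}. It consists of
a faithful normal representation $\lambda$ of $N$ on a Hilbert space $L^2(N)$,
an antiunitary involution $J$, and a self-dual cone $L^2(N)^+$. Put
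\[
\rho(x)=J\lambda(x)J,\qquad x\in N.
\]
Then $\rho$ is a conjugate linear *-homomorphism and $\rho(N)=\lambda(N)'$.
Each operator $\lambda(x)\rho(x)$ preserves $L^2(N)^+$, and each normal state
of $N$ is implemented by a unit vector of $L^2(N)^+$. We will use two further
facts.
\begin{itemize}
\item[(S1)] The standard form of $N_1\vt N_2$ can be realised on
$L^2(N_1)\otimes L^2(N_2)$, with $\lambda=\lambda_1\otimes\lambda_2$ and
$J=J_1\otimes J_2$.
\item[(S2)] The standard form of $\cB(H)$ can be realised on
$H\otimes\overline{H}$, with $\lambda(x)=x\otimes1$ and
$\rho(x)=1\otimes\overline{x}$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum models from simplicial complexes}\label{s_models}

In this section we define the classes that interpolate between the tensor
product and the commuting models, and express the corresponding values of a
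game as C*-norms.

\subsection{Probabilistic models}

Let $H=\bigotimes_{j\in I}H_j$ be a finite tensor product of Hilbert spaces. A
\emph{product algebra} on $H$ is a von Neumann algebra
$M=\bvt_{j\in I}M^j$, where $M^j\subseteq\cB(H_j)$ is a von Neumann algebra
containing the identity. We say that $M$ is \emph{trivial on} $H_j$ if
$M^j=\mathbb{C}1$. Two product algebras commute precisely when their components
on each $H_j$ do. By a \emph{simplicial complex} on $[n]$ we mean a family of
subsets of $[n]$ that contains the singletons and is closed under taking
subsets.

\begin{definition}\label{d_system}
Let $\cK$ be a simplicial complex on $[n]$. A \emph{$\cK$-system} is an
$n$-tuple $(M_1,\dots,M_n)$ of mutually commuting product algebras on a finite
tensor product $H=\bigotimes_{j\in I}H_j$, such that
\[
\{i\in[n]: M_i\text{ is not trivial on }H_j\}\in\cK,\qquad j\in I.
\]
For contextuality scenarios $\G_1,\dots,\G_n$, we let
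$\Q_{\cK}(\G_1,\dots,\G_n)$ be the closure of the set of functions
\[
p(y_1,\dots,y_n)=\big\langle A^{(1)}_{y_1}\cdots A^{(n)}_{y_n}\xi,\xi\big\rangle,
\]
where $(M_1,\dots,M_n)$ is a $\cK$-system on $H$, $(A^{(i)}_y)_y\subseteq M_i$
is a POR of $\G_i$, and $\xi\in H$ is a unit vector. For a game $\fG$, we let
$\omega_{\cK}(\fG)$ be the largest winning probability of an element of
$\Q_{\cK}$.
\end{definition}

Let $\Delta_m$ be the complex of all subsets with at most $m$ elements. We
abbreviate $\Q_{\Delta_m}$ and $\omega_{\Delta_m}$ to $\Q^{(m)}$ and
$\omega^{(m)}$. Collecting the factors that belong to each player gives
$\Q^{(1)}=\Q_{\rm qa}$ and $\omega^{(1)}=\omega_{\rm q}$. Taking a single
factor gives $\Q^{(n)}=\Q_{\rm qc}$.

\begin{remark}\label{r_free}
A factor on which only one player acts can be added to any $\cK$-system. Since
$\xi$ is arbitrary, mixed states, shared randomness and tensor product
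entanglement among all $n$ players are always available. So is any operation
performed on the whole of $H$ before the questions are asked, including
entanglement swapping and post-selection.
\end{remark}

\begin{remark}\label{r_three}
For three players the product form is automatic. Let $N_1,N_2,N_3$ be mutually
commuting von Neumann algebras on $H_1\otimes H_2\otimes H_3$, and assume only
that $N_i$ commutes with $\cB(H_i)$. Let $M_i^j\subseteq\cB(H_j)$ be generated
by the slices of $N_i$ by normal functionals on the other two factors. Then
$M_j^j=\mathbb{C}1$. If $\{i,i',j\}=[3]$, slicing the commutation relation
between $N_i$ and $N_{i'}$ by product functionals shows that $M_i^j$ and
$M_{i'}^j$ commute. Since $N_i$ commutes with each $(M_i^j)'$, the commutation
theorem for tensor products gives $N_i\subseteq\bvt_jM_i^j$. Thus $\Q^{(2)}$
contains all tripartite correlations in which the $i$-th player leaves $H_i$
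untouched.
\end{remark}

\subsection{Tensor products}

Let $\cA$ be a unital C*-algebra. For $w$ in the algebraic tensor power
$\cA^{\otimes n}$, set
\[
\|w\|_{\cK}=\sup\|(\pi_1\times\dots\times\pi_n)(w)\|,
\]
the supremum being over all $\cK$-systems and all unital *-homomorphisms
$\pi_i:\cA\to M_i$. This is a C*-norm, equal to the minimal norm for
$\cK=\Delta_1$ and to the maximal norm for $\cK=\Delta_n$. We write
$\cA^{\otimes\cK}$ for the completion.

Let $\G_{2,3}$ be the scenario with two disjoint edges, of sizes two and three.
Its hypergraph C*-algebra is $C^*(\G_{2,3})=C^*(\mathbb{Z}_2*\mathbb{Z}_3)$,
and its universal operator system $\cS_{\G_{2,3}}$ is the span of the five
generating projections \cite[Section 8]{ACT}. We let
$\cS_{\G_{2,3}}^{\otimes\cK}$ be the $n$-th tensor power of this span, viewed
as an operator subsystem of $C^*(\G_{2,3})^{\otimes\cK}$.

\begin{proposition}\label{p_norm}
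For every $n$-player game $\fG$ there is $w\in C^*(\G_{2,3})^{\otimes n}$ such
that $\|w\|_{\cK}=\omega_{\cK}(\fG)$ for every simplicial complex $\cK$ on
$[n]$.
\end{proposition}

\begin{proof}
The group $\Pi=\mathbb{Z}_2*\mathbb{Z}_3$ contains a free group $F$ with one
generator $u_x$ for each question $x$ of each player. For each $x$, choose
distinct points $z_{x,a}$ of the unit circle, indexed by the answers, and a
continuous partition of unity $(f_{x,a})_a$ with $f_{x,a}(z_{x,a})=1$. If $\mu$
is the question distribution, put
\[
w=\sum_{x_1,\dots,x_n}\mu(x_1,\dots,x_n)\sum_{(a_1,\dots,a_n)\text{ winning}}
f_{x_1,a_1}(u_{x_1})\otimes\dots\otimes f_{x_n,a_n}(u_{x_n}).
\]
The element $w$ is positive and each family $(f_{x,a}(u_x))_a$ is a POVM, so
$\|w\|_{\cK}\leq\omega_{\cK}(\fG)$.

Conversely, take a strategy in a $\cK$-system. A POVM $(A_a)_{a=1}^d$ in $M_i$
is the upper left corner of a projective measurement in $M_{d+1}(M_i)$. Indeed,
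if $R$ is the column with entries $A_a^{1/2}$, one conjugates the diagonal
matrix units by the self-adjoint unitary
$\left(\begin{smallmatrix}0&R^*\\R&1-RR^*\end{smallmatrix}\right)$ and assigns
the extra projection to any answer. By Remark \ref{r_free}, we may therefore
assume that the strategy consists of projections $P_{x,a}$.

Define a unitary representation $\sigma_i$ of $F$ in $M_i$ by
$\sigma_i(u_x)=\sum_az_{x,a}P_{x,a}$ for the questions of player $i$, and
$\sigma_i(u_x)=1$ for the others. The induced representation of $\Pi$ takes
values in $M_i\vt\cB(\ell^2(\Pi/F))$, and we give the new factor to player $i$
alone. The fibre over the trivial coset reduces the restriction to $F$ and
carries $\sigma_i$, so $f_{x,a}(u_x)$ acts on it as $P_{x,a}$. The winning
probability is thus the value of $w$ in a vector state of a $\cK$-system, and
$\omega_{\cK}(\fG)\leq\|w\|_{\cK}$.
\end{proof}

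%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A reflection inequality}\label{s_refl}

In this section we bound an $n$-fold average in a $\Delta_{n-1}$-system by a
bipartite tensor product expression that involves the first player only.

Let $B$ be a finite vector space over $\F$. The \emph{convolution} of functions
$S,T:B\to\cB(H)$ is
\[
(S*T)(b)=\Ex_{b'\in B}\,S(b')T(b+b').
\]
It is associative, and $S*T=T*S$ if the values of $S$ commute with those of
$T$. We have
\[
(T_1*\dots*T_n)(0)=\Ex_{b_1+\dots+b_n=0}\,T_1(b_1)\cdots T_n(b_n).
\]
We call a function \emph{contractive} if its values have norm at most one;
convolutions of contractive functions are contractive. A \emph{morphism} will
mean a unital *-homomorphism that is either linear or conjugate linear.
Morphisms are contractive and send POVM's to POVM's. Writing $\pi T$ for
$\pi\circ T$, we have $\pi(S*T)=\pi S*\pi T$ for every morphism $\pi$.

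\begin{lemma}\label{l_mirror}
Let $N\subseteq\cB(H)$ be a von Neumann algebra and $\xi\in H$ be a unit
vector. Let $\Omega\in L^2(N)^+$ implement the state
$x\mapsto\langle x\xi,\xi\rangle$. If $W:B\to N$ is any function and
$S:B\to N'$ is contractive, then
\[
|\langle (W*S)(0)\xi,\xi\rangle|^2\leq
\langle(\lambda W*\rho W)(0)\Omega,\Omega\rangle .
\]
\end{lemma}

\begin{proof}
The form $[x,z]=\langle\lambda(x)\rho(z)\Omega,\Omega\rangle$ on $N$ is
sesquilinear. It is positive semidefinite, because $\lambda(x)\rho(x)\Omega$
and $\Omega$ both lie in the self-dual cone.

The map $\lambda(x)\Omega\mapsto x\xi$ is isometric. Extend it by zero on the
orthogonal complement of $\lambda(N)\Omega$, obtaining a partial isometry
$U:L^2(N)\to H$ with $U\Omega=\xi$ and $U\lambda(x)=xU$ for $x\in N$. Let
$y\in N'$ be a contraction. Then $U^*yU$ commutes with $\lambda(N)$, so it
equals $\rho(z)$ for a contraction $z\in N$. For $x\in N$ we obtain
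$\langle xy\xi,\xi\rangle=[x,z]$, and therefore
\[
|\langle xy\xi,\xi\rangle|^2\leq[x,x]\,[z,z]\leq[x,x].
\]
It follows that
\[
|\Ex_b\langle W(b)S(b)\xi,\xi\rangle|^2
\leq\Ex_b|\langle W(b)S(b)\xi,\xi\rangle|^2\leq\Ex_b\,[W(b),W(b)],
\]
which is the assertion.
\end{proof}

\begin{theorem}\label{th_refl}
Let $n\geq3$, let $(M_1,\dots,M_n)$ be a $\Delta_{n-1}$-system on $H$, and let
$\xi\in H$ be a unit vector. There are Hilbert spaces $L_0$ and $L_1$, a unit
vector $\Omega\in L_0\otimes L_1$ and, for $l=0,1$, morphisms
$\pi_l,\pi_l':M_1\to\cB(L_l)$ with commuting ranges, such that
\begin{multline}\label{eq_refl}
|\langle(T_1*\dots*T_n)(0)\xi,\xi\rangle|^{2^n}\\
\leq\Ex_{b\in B}\big\langle\big((\pi_0T_1*\pi_0'T_1)(b)\otimes
(\pi_1T_1*\pi_1'T_1)(b)\big)\Omega,\Omega\big\rangle
\end{multline}
for all contractive functions $T_i:B\to M_i$, $i\in[n]$.
\end{theorem}

\begin{proof}
For $r=n,n-1,\dots,1$ we construct a finite tensor product $H^{(r)}$ of Hilbert
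spaces, a unit vector $\xi_r\in H^{(r)}$, mutually commuting product algebras
\[
R_w\ \ (w\in\{0,1\}^{n-r}),\qquad N_2,\dots,N_r
\]
on $H^{(r)}$, and morphisms $\sigma_w:M_1\to R_w$. Writing $\mathbf0$ and
$\mathbf1$ for the two constant words, we require the following.
\begin{itemize}
\item[(a)] On each tensor factor of $H^{(r)}$, at least one of the algebras
$R_{\mathbf0},R_{\mathbf1},N_2,\dots,N_r$ is trivial.
\item[(b)] For all contractive $T_i:B\to M_i$ there are contractive
$S_i:B\to N_i$, $2\leq i\leq r$, such that
\[
|\langle(T_1*\dots*T_n)(0)\xi,\xi\rangle|^{2^{n-r}}\leq
|\langle(C_r*S_2*\dots*S_r)(0)\xi_r,\xi_r\rangle|,
\]
where $C_r$ is the convolution of the functions $\sigma_wT_1$ over all
$w\in\{0,1\}^{n-r}$.
\end{itemize}
For $r=n$ the only word is the empty one. We take $H^{(n)}=H$, $\xi_n=\xi$,
$R_\emptyset=M_1$, $\sigma_\emptyset={\rm id}$ and $N_i=M_i$. Condition (a) is
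then the hypothesis on the system, and (b) holds with $S_i=T_i$.

Suppose that stage $r\geq2$ has been constructed. Write
$H^{(r)}=\bigotimes_jK_j$ and $N_r=\bvt_jN_r^j$, and put
\[
N=\bvt_j\,(N_r^j)'.
\]
This algebra commutes with $N_r$, and contains all the $R_w$ and
$N_2,\dots,N_{r-1}$. Using (S1), let
\[
H^{(r-1)}=L^2(N)=\bigotimes_jL^2\big((N_r^j)'\big),
\]
and let $\xi_{r-1}\in L^2(N)^+$ implement the state of $N$ given by $\xi_r$.
The new algebras and morphisms are
\[
R_{w0}=\lambda(R_w),\quad R_{w1}=\rho(R_w),\quad
\sigma_{w0}=\lambda\circ\sigma_w,\quad\sigma_{w1}=\rho\circ\sigma_w,
\]
together with $\lambda(N_i)\vee\rho(N_i)$ in the place of $N_i$, for
$2\leq i\leq r-1$. These are mutually commuting product algebras.

We refine the factorisation as follows. If $N_r$ is trivial on $K_j$, then
$(N_r^j)'=\cB(K_j)$ and, by (S2), the $j$-th factor of $H^{(r-1)}$ is
$K_j\otimes\overline{K_j}$. We count it as two factors. Since $\lambda$ acts on
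$K_j$ and $\rho$ on $\overline{K_j}$, all the new algebras are still product
algebras. The new $R_{\mathbf1}$ is trivial on $K_j$, and the new
$R_{\mathbf0}$ is trivial on $\overline{K_j}$. If $N_r$ is not trivial on
$K_j$, then by (a) one of $R_{\mathbf0},R_{\mathbf1},N_2,\dots,N_{r-1}$ is, and
the new algebra with the same name is trivial on $L^2((N_r^j)')$. This proves
(a) at stage $r-1$.

For (b), apply Lemma \ref{l_mirror} to $W=C_r*S_2*\dots*S_{r-1}$ and $S=S_r$.
Rearranging commuting terms gives
\[
\lambda W*\rho W=C_{r-1}*(\lambda S_2*\rho S_2)*\dots*
(\lambda S_{r-1}*\rho S_{r-1}),
\]
so (b) holds with the functions $\lambda S_i*\rho S_i$. This completes the
construction.

At stage $r=1$, condition (a) says that $R_{\mathbf0}$ or $R_{\mathbf1}$ is
trivial on each factor. Grouping the factors, we can write
\[
H^{(1)}=H'\otimes H'',\qquad R_{\mathbf0}=P_0\otimes1,\qquad
R_{\mathbf1}=1\otimes P_1,
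\]
and regard $\sigma_{\mathbf0}$ and $\sigma_{\mathbf1}$ as morphisms
$\tau_0:M_1\to P_0$ and $\tau_1:M_1\to P_1$. Since $n\geq3$, there are words in
$\{0,1\}^{n-1}$ other than $\mathbf0$ and $\mathbf1$. The convolution $S$ of
the functions $\sigma_wT_1$ over these words is contractive, with values in
$(P_0\vt P_1)'$. We apply Lemma \ref{l_mirror} once more, to $N=P_0\vt P_1$,
the vector $\xi_1$, the function $W=\sigma_{\mathbf0}T_1*\sigma_{\mathbf1}T_1$
and this $S$. By (S1) the resulting vector $\Omega$ lies in $L_0\otimes L_1$,
where $L_l=L^2(P_l)$. Let $\lambda_l$ and $\rho_l$ be the two actions of $P_l$
on $L_l$, and put $\pi_l=\lambda_l\circ\tau_l$ and $\pi_l'=\rho_l\circ\tau_l$.
Then $\langle(\lambda W*\rho W)(0)\Omega,\Omega\rangle$ is the right hand side
of (\ref{eq_refl}), and the inequality follows from (b). None of the spaces,
vectors or morphisms depends on the functions $T_i$.
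\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multipartite games from linear systems}\label{s_games}

Throughout this section $n\geq3$, and we fix a linear system as in
Lemma \ref{l_system}, with solution group $\Gamma$ and game $\fL$. We define an
$n$-player game and a correlation that wins it, realise the correlation by
commuting operators, and then bound the value of the game over $\Q^{(n-1)}$.

\subsection{The game and its canonical correlation}

Let $B=\F\times\F^E$. For $v\in V$ and $b=(\beta,s)\in B$, define the question
\[
q(v,b)=\begin{cases}
(e,\beta)&\text{if $s=\delta_e$ for some $e$ with $v\in V_e$,}\\
(v,b)&\text{otherwise.}
\end{cases}
\]
For fixed $v$, the map $b\mapsto q(v,b)$ is injective. The questions of
player~$1$ are the values of $q$. An answer to $(e,\beta)$ is a function
$\alpha:V_e\to\F$ such that
\[
\sum_{u\in V_e}\alpha(u)=\beta c_e,
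\]
and an answer to $(v,b)$ is a function $\alpha:\{v\}\to\F$. Thus $\beta$
decides whether the original or the homogeneous equation is to be solved, and
every answer to $q(v,b)$ has a value $\alpha(v)$. The questions of each of the
players $2,\dots,n$ are all the pairs $(v,b)\in V\times B$, and their answers
are bits.

\begin{definition}\label{d_game}
In the game $\fG_n$, a variable $v\in V$ and elements $b_1,\dots,b_n\in B$ with
$b_1+\dots+b_n=0$ are chosen uniformly. The players receive the questions
\begin{equation}\label{eq_legal}
q(v,b_1),\ (v,b_2),\ \dots,\ (v,b_n).
\end{equation}
Their answers $\alpha,a_2,\dots,a_n$ win if
\begin{equation}\label{eq_win}
\alpha(v)+a_2+\dots+a_n=0.
\end{equation}
\end{definition}

We call the tuples of the form (\ref{eq_legal}), with $\sum_ib_i=0$,
\emph{legal}. Let $p_n$ be the correlation whose answers are uniformly
distributed over the winning tuples if the questions are legal, and uniformly
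distributed over all tuples otherwise. It wins $\fG_n$ with certainty.

A correlation $p$ is \emph{classical across} a partition $[n]=I\sqcup I^c$ if
it is a convex combination of products
$p'(a_I|x_I)\,p''(a_{I^c}|x_{I^c})$ of conditional probability distributions.

\begin{proposition}\label{p_cut}
The correlation $p_n$ is classical across every partition of $[n]$ into two
non-empty sets.
\end{proposition}

\begin{proof}
Assume that $1\in I$. We describe how the two coalitions produce $p_n$ from
shared randomness. Denote the questions by
$x_1,(v_2,b_2),\dots,(v_n,b_n)$.

Suppose that $I=\{1\}$. The coalitions share independent uniform answers
$\alpha_x$, one for each question $x$ of player~$1$, who returns
$\alpha_{x_1}$. If $v_2=\dots=v_n=v$, the other coalition returns uniform bits
subject to their sum being $\alpha_{q(v,b_2+\dots+b_n)}(v)$. Otherwise it
returns uniform bits. The two coalitions consult the same $\alpha_x$ exactly
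when the questions are legal. Each coordinate of each $\alpha_x$ is a uniform
bit, so the resulting correlation is $p_n$.

Suppose that $|I|\geq2$. The coalitions share independent uniform bits
$z(v,b)$, for $(v,b)\in V\times B$. If all $v_i$ with $i\in I^c$ equal some
$v$, the coalition $I^c$ answers uniformly subject to
\[
\sum_{i\in I^c}a_i=z\Big(v,\sum_{i\in I^c}b_i\Big).
\]
If all $v_i$ with $i\in I\setminus\{1\}$ equal some $v$, and $x_1=q(v,b_1)$ for
some (necessarily unique) $b_1$, the coalition $I$ answers uniformly subject to
\[
\alpha(v)+\sum_{i\in I\setminus\{1\}}a_i=z\Big(v,\sum_{i\in I}b_i\Big).
\]
In all other cases a coalition answers uniformly. Again the same shared bit is
consulted by both exactly when the questions are legal, and we obtain $p_n$.
\end{proof}

\subsection{A commuting model}

\begin{proposition}\label{p_qc}
The correlation $p_n$ belongs to $\Q_{\rm qc}$.
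\end{proposition}

\begin{proof}
\emph{Step 1: signed permutations.}
Let $Z_0$ be a set of representatives for the cosets of $\{1,\jmath\}$ in
$\Gamma$, with $1\in Z_0$. Put $Z_1=(Z_0\setminus\{1\})\cup\{\jmath\}$, and let
$Z$ be the disjoint union of $Z_0$ and $Z_1$. Let $D=\{\pm1\}^Z$, and let
$K=D\rtimes\Sym(Z)$ be the group of signed permutation matrices indexed by $Z$.
For $g\in\Gamma$ and $z\in Z_l$ we can write $gz=\jmath^tz'$ with unique
$t\in\F$ and $z'\in Z_l$. Letting $g$ send the basis vector of $z$ to $(-1)^t$
times that of $z'$ defines a homomorphism $\Gamma\to K$ that maps $\jmath$ to
$-1$.

Write the image of $g_v$ as $d_v\theta_v$, with $d_v\in D$ and
$\theta_v\in\Sym(Z)$. As $g_v\notin\{1,\jmath\}$, we have $g_v=\jmath^tz'$ with
$z'\in Z_0\setminus\{1\}$, and $g_v\jmath=\jmath^{t+1}z'$. The columns of
$1\in Z_0$ and $\jmath\in Z_1$ therefore carry opposite signs, and so
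\begin{equation}\label{eq_nonconst}
d_v\neq\pm1,\qquad v\in V.
\end{equation}
Put $X_{v,\beta}=d_v^{\beta}\theta_v$ for $\beta\in\F$. Forgetting the signs is
an endomorphism of $K$ that maps $-1$ to $1$. Hence, for each $\beta$ and $e$,
the elements $X_{v,\beta}$, $v\in V_e$, commute, have square one, and satisfy
\begin{equation}\label{eq_rel}
\prod_{v\in V_e}X_{v,\beta}=(-1)^{\beta c_e}.
\end{equation}

\emph{Step 2: a perfect strategy.}
Since $D$ is abelian and normal in $K$, the set
\[
\Lambda=\{(h_1\theta,\dots,h_n\theta):\theta\in\Sym(Z),\ h_i\in D,\
h_1\cdots h_n=\pm1\}
\]
is a subgroup of $K^n$, and $h_1\cdots h_n$ is a character of it. The extension
$\varphi$ of this character by zero is a positive definite function on the
discrete group $K^n$. Its GNS representation gives unitary representations
$U_1,\dots,U_n$ of $K$ with commuting ranges, and a cyclic unit vector $\xi$.
The element with $-1$ in place $i$ and $1$ elsewhere is central in $K^n$, and
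$\varphi$ takes the value $-1$ on it. Hence $U_i(-1)=-1$. By
(\ref{eq_nonconst}),
\begin{equation}\label{eq_ghz}
\langle U_1(X_{v,\beta_1})\cdots U_n(X_{v,\beta_n})\xi,\xi\rangle=
\begin{cases}1&\text{if }\beta_1+\dots+\beta_n=0,\\
0&\text{otherwise.}\end{cases}
\end{equation}

On the question $(v,(\beta,s))$, let player $i$ measure $U_i(X_{v,\beta})$,
reading the eigenvalue $(-1)^a$ as the bit $a$. On the question $(e,\beta)$,
let player $1$ measure jointly the operators $U_1(X_{v,\beta})$, $v\in V_e$; by
(\ref{eq_rel}) the outcome is an admissible answer. By (\ref{eq_ghz}) this
commuting strategy wins $\fG_n$ with certainty.

\emph{Step 3: randomising the answers.}
Put $V_0=\emptyset$, where $0$ is an index not in $E$. Choose independently and
uniformly
\begin{itemize}
\item for each $j\in E\cup\{0\}$, a vector $\gamma_j\in\F^V$ with
$\sum_{u\in V_j}\gamma_j(u)=0$;
\item for each $v\in V$, bits $r_{v,2},\dots,r_{v,n}$ with sum zero.
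\end{itemize}
Let $\kappa:\F^E\to\F^V$ be the affine map with $\kappa(0)=\gamma_0$ and
$\kappa(\delta_e)=\gamma_e$. Thus $\kappa(s)=\sum_{j\in\hat s}\gamma_j$, where
$\hat s\subseteq E\cup\{0\}$ is the unique set of odd cardinality whose
intersection with $E$ is the support of $s$.

We modify the strategy of Step 2. On the question $q(v,(\beta,s))$, which
determines $\beta$ and $s$, player $1$ adds the restriction of $\kappa(s)$ to
the answer; by the choice of $\gamma_e$ the answer stays admissible. On the
question $(v,(\beta,s))$, player $2$ adds $\kappa(s)(v)+r_{v,2}$, and each
player $i\geq3$ adds $\kappa(s)(v)+\kappa(0)(v)+r_{v,i}$. The new correlation
is a convex combination of commuting ones, so it lies in $\Q_{\rm qc}$. We show
that it is $p_n$ by computing its Fourier coefficients.

Fix questions $x_1=q(u,(\beta,s))$ and $(v_i,b_i)$, $i\geq2$, and write
$b_2+\dots+b_n=(\beta',s')$. For a subset $Y$ of the domain of $\alpha$ and a
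subset $I\subseteq\{2,\dots,n\}$, consider the function
\[
\chi=(-1)^{\sum_{y\in Y}\alpha(y)+\sum_{i\in I}a_i}
\]
of the answers. Suppose that its mean is not zero. Then the added terms must
cancel identically in the exponent. Cancellation of the bits $r_{v,i}$ leaves
two possibilities: either $I=\emptyset$, or $I=\{2,\dots,n\}$ and all the $v_i$
equal some $v$. Note also that a sum $\sum_{y\in Y'}\gamma_j(y)$ vanishes
identically only for $Y'=\emptyset$ and $Y'=V_j$, and that no $V_j$ has one or
two elements.

If $I=\emptyset$, then $Y\in\{\emptyset,V_j\}$ for all $j\in\hat s$. So either
$Y=\emptyset$, or $x_1=(e,\beta)$ and $Y=V_e$. In both cases $\chi$ is constant
on the set of answers.

In the second case, the players $2,\dots,n$ together add $\kappa(s')(v)$,
because $\kappa$ is affine. Hence
\[
\sum_{j\in\hat s}\sum_{y\in Y}\gamma_j(y)+\sum_{j\in\hat s'}\gamma_j(v)=0
\]
identically. As the $\gamma_j$ are independent, we have
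$\hat s'\subseteq\hat s$, and $Y\triangle\{v\}\in\{\emptyset,V_j\}$ for every
$j$ in the non-empty set $\hat s'$. If $x_1=(e,\beta)$, then $\hat s=\{e\}$;
hence $s'=s$, $v\in V_e$, and $Y$ is $\{v\}$ or $V_e\setminus\{v\}$. Otherwise
$Y\subseteq\{u\}$; this forces $Y=\{v\}$, so that $u=v$, and then also
$\hat s\subseteq\hat s'$. In either case $x_1=q(v,(\beta,s'))$ and, up to a
constant sign, $\chi$ equals
\[
\chi_v=(-1)^{\alpha(v)+a_2+\dots+a_n}.
\]
For such questions the added terms do cancel in $\chi_v$. By (\ref{eq_ghz}),
its mean is $1$ if $\beta=\beta'$, that is, if the questions are legal, and $0$
otherwise.

We have shown that every non-constant $\chi$ has mean zero, except for
$\pm\chi_v$ on legal questions, where $\chi_v$ has mean one. These are the
Fourier coefficients of $p_n$.
\end{proof}

\subsection{The value over $\Q^{(n-1)}$}

We compare $\fG_n$ with a two-player game $\fM$ that does not depend on $n$. In
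$\fM$, elements $v\in V$ and $b,b'\in B$ are chosen uniformly and
independently. The first player receives the pair $(q(v,b),q(v,b'))$ and
returns a pair $(\alpha,\alpha')$ of answers to these two questions. The second
player receives $(v,b+b')$ and returns a bit $a$. They win if
\[
a=\alpha(v)+\alpha'(v).
\]

\begin{lemma}\label{l_M}
The game $\fM$ is a projection game, and $\omega_{\rm q}(\fM)<1$.
\end{lemma}

\begin{proof}
The first assertion is clear from the winning condition. A finite dimensional
strategy for $\fM$ gives one for $\fL$, as follows. On the question $e$, the
first player acts as on $((e,1),(e,0))$ and returns $\alpha+\alpha'$, which
solves the equation $e$. On the question $v$, the second player acts as on
$(v,(1,0))$. For $v\in V_e$, this pair of questions arises in $\fM$ from
$b=(1,\delta_e)$ and $b'=(0,\delta_e)$, so it has probability at least
$|V|^{-1}|B|^{-2}$, and the two winning conditions agree on it. On at least one
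such pair the strategy loses with probability at least
$1-\omega_{\rm q}(\fL)$. Therefore
\[
1-\omega_{\rm q}(\fM)\geq\frac{1-\omega_{\rm q}(\fL)}{|V||B|^2}>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{p_sound}
For every $k\geq1$ we have
$\omega^{(n-1)}(\fG_n^k)^{2^n}\leq\omega_{\rm q}(\fM^k)$.
\end{proposition}

\begin{proof}
Take a strategy for $\fG_n^k$ in a $\Delta_{n-1}$-system, with POVM's
$(A^{(i)}_{x,a})_a\subseteq M_i$, vector $\xi$ and winning probability
$\omega$. In this proof $v\in V^k$ and $b\in B^k$, and the expressions $q(v,b)$
and $\alpha(v)\in\F^k$ are read coordinatewise. For $v\in V^k$ and
$t\in\F^k$, define contractive functions $T_i^{v,t}:B^k\to M_i$ by
\[
T_1^{v,t}(b)=\sum_\alpha(-1)^{t\cdot\alpha(v)}A^{(1)}_{q(v,b),\alpha},\qquad
T_i^{v,t}(b)=\sum_a(-1)^{t\cdot a}A^{(i)}_{(v,b),a}\quad(i\geq2).
\]
The average $\Ex_t(-1)^{t\cdot y}$ is the indicator of the condition $y=0$. By
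(\ref{eq_win}),
\[
\omega=\Ex_{v,t}\langle(T_1^{v,t}*\dots*T_n^{v,t})(0)\xi,\xi\rangle .
\]
Let $\Omega$, $\pi_l$ and $\pi_l'$ be given by Theorem \ref{th_refl}; they do
not depend on $v$ or $t$. Put $F_l^{v,t}=\pi_lT_1^{v,t}*\pi_l'T_1^{v,t}$.
Jensen's inequality and (\ref{eq_refl}) give
\begin{equation}\label{eq_bound}
\omega^{2^n}\leq\Ex_{v,t}\,\Ex_{d\in B^k}
\big\langle\big(F_0^{v,t}(d)\otimes F_1^{v,t}(d)\big)\Omega,\Omega\big\rangle .
\end{equation}

For questions $x,x'$ of player $1$ in $\fG_n^k$ and $l=0,1$, the operators
\[
P^l_{x,x'}(\alpha,\alpha')=\pi_l\big(A^{(1)}_{x,\alpha}\big)\,
\pi_l'\big(A^{(1)}_{x',\alpha'}\big)
\]
form a POVM on $L_l$, because $\pi_l$ and $\pi_l'$ have commuting ranges.
Consider the following strategy for $\fM^k$, with state
$\Omega\in L_0\otimes L_1$. On the question $(x,x')$, the first player measures
$P^0_{x,x'}$ and returns the outcome. On the question $(v,d)$, the second
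player picks $h\in B^k$ uniformly, measures $P^1_{q(v,h),q(v,h+d)}$, and
returns $\alpha(v)+\alpha'(v)$ if the outcome is $(\alpha,\alpha')$.

Condition on $v$ and on $d=b+b'$. The operator that gives the mean of
$(-1)^{t\cdot(\alpha(v)+\alpha'(v))}$ for the first player is then
$F_0^{v,t}(d)$, and the one that gives the mean of $(-1)^{t\cdot a}$ for the
second is $F_1^{v,t}(d)$. Averaging over $t$, $v$ and $d$, we see that the
right hand side of (\ref{eq_bound}) is the winning probability of this tensor
product strategy. It is therefore at most $\omega_{\rm q}(\fM^k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strictness of the hierarchy}\label{s_strict}

We can now prove the results announced in the introduction.

\begin{theorem}\label{th_main}
There is a constant $c>0$ such that, for all $n\geq3$ and $k\geq1$, the
$n$-player game $\fG_n^k$ and the correlation $p_n^{\otimes k}$ have the
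following properties:
\begin{itemize}
\item[(i)] $p_n^{\otimes k}$ belongs to $\Q_{\rm qc}$ and wins $\fG_n^k$ with
probability one;
\item[(ii)] $p_n^{\otimes k}$ is classical across every partition of the
players into two non-empty sets;
\item[(iii)] every element of $\Q^{(n-1)}$ wins $\fG_n^k$ with probability at
most $\exp(-ck/2^n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Propositions \ref{p_qc} and \ref{p_cut} by
taking $k$ independent copies. By Lemma \ref{l_M} and Theorem \ref{th_DSV},
there is $c>0$ with $\omega_{\rm q}(\fM^k)\leq\exp(-ck)$ for all $k$. Part
(iii) now follows from Proposition \ref{p_sound}.
\end{proof}

The bound survives a limited amount of communication.

\begin{corollary}\label{c_comm}
Suppose that the players share a $\Delta_{n-1}$-system and, after receiving
their questions, may run an interactive protocol in which $m$ bits are
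broadcast in total, player $i$ using instruments with Kraus operators in $M_i$.
Then they win $\fG_n^k$ with probability at most $2^m\exp(-ck/2^n)$.
\end{corollary}

\begin{proof}
Fix a transcript. The probability that it occurs and that the answers are
$a_1,\dots,a_n$ has the form
$\langle A^{(1)}_{x_1,a_1}\cdots A^{(n)}_{x_n,a_n}\xi,\xi\rangle$, with positive
operators $A^{(i)}_{x,a}\in M_i$ such that $\sum_aA^{(i)}_{x,a}\leq1$.
Enlarging these families to POVM's and applying Theorem \ref{th_main} (iii), we
see that the transcript contributes at most $\exp(-ck/2^n)$ to the winning
probability. There are at most $2^m$ transcripts.
\end{proof}

\begin{theorem}\label{th_equiv}
Let $\cK$ and $\cL$ be simplicial complexes on $[n]$. The following are
equivalent:
\begin{itemize}
\item[(i)] $\cK\subseteq\cL$;
\item[(ii)] $\Q_{\cK}(\G_1,\dots,\G_n)\subseteq\Q_{\cL}(\G_1,\dots,\G_n)$ for
all contextuality scenarios $\G_1,\dots,\G_n$;
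\item[(iii)] there is $C>0$ such that
$\omega_{\cK}(\fG)\leq C\,\omega_{\cL}(\fG)$ for every $n$-player game $\fG$;
\item[(iv)] $\|w\|_{\cK}\leq\|w\|_{\cL}$ for every
$w\in C^*(\G_{2,3})^{\otimes n}$;
\item[(v)] the identity map
$\cS_{\G_{2,3}}^{\otimes\cL}\to\cS_{\G_{2,3}}^{\otimes\cK}$ is completely
positive.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) and (i)$\Rightarrow$(v) hold because every $\cK$-system is
then an $\cL$-system.

(ii)$\Rightarrow$(iii) is clear, with $C=1$.

(v)$\Rightarrow$(iv) Represent $C^*(\G_{2,3})^{\otimes\cK}$ faithfully on a
Hilbert space $H$. By Arveson's Extension Theorem, the map in (v) extends to a
unital completely positive map $\Phi:C^*(\G_{2,3})^{\otimes\cL}\to\cB(H)$. It
sends each generating projection of each of the $n$ copies of $C^*(\G_{2,3})$
to a projection, so these generators lie in its multiplicative domain. Hence
$\Phi$ is a *-homomorphism that restricts to the identity on the algebraic
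tensor power, and (iv) follows.

(iv)$\Rightarrow$(iii) follows from Proposition \ref{p_norm}.

(iii)$\Rightarrow$(i) Suppose that $F\in\cK\setminus\cL$ and put $m=|F|$, so
that $m\geq2$. Let the players in $F$ play $\fG_m^k$ if $m\geq3$, and $\fL^k$
if $m=2$. Give each of the other players one question with one answer. By
Theorems \ref{th_main} and \ref{th_quoted} (i), this game has a perfect
commuting strategy on a single factor shared by $F$, so its $\cK$-value is one.
In an $\cL$-system, some member of $F$ is trivial on each factor, since $\cL$
is closed under taking subsets. Thus $(M_i)_{i\in F}$ is a
$\Delta_{m-1}$-system. By Theorem \ref{th_main} (iii) if $m\geq3$, and by
Theorem \ref{th_DSV} if $m=2$, the $\cL$-value tends to zero as $k\to\infty$.
This contradicts (iii).
\end{proof}

\begin{corollary}\label{c_one}
For every $n\geq2$ there are Bell scenarios $\G_1,\dots,\G_n$ for which the
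sets $\Q_{\cK}(\G_1,\dots,\G_n)$, where $\cK$ ranges over the simplicial
complexes on $[n]$, are pairwise distinct. In particular, all inclusions in
(\ref{eq_chain}) are strict for these scenarios.
\end{corollary}

\begin{proof}
For each of the finitely many pairs with $\cK\not\subseteq\cL$, choose a game
with $\omega_{\cK}>\omega_{\cL}$. Let $\G_i$ be the disjoint union of the
scenarios of player $i$ in these games. A strategy for one of the games extends
to the union by giving fixed answers to the remaining questions, and a strategy
on the union restricts to each game. Hence each separation persists.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and outlook}

The difference between the commuting and the tensor product models is not
exhausted by two parties, or by any fixed number of parties. For every $n$
there are commuting correlations that need a resource shared by all $n$
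players, however the smaller resources are entangled with one another. For
$n\geq3$ they can be chosen classical across every cut. Each way of prescribing
which groups of players may share a tensor factor gives a different theory, and
a different tensor power of the operator system $\cS_{\G_{2,3}}$.

The argument has two limitations. It takes the bipartite example of \cite{GYZ}
as an input, so it gives no new solution of the Connes Embedding Problem, and
its games are far too large to be of experimental use. Also, for $\G_{2,3}$ we
separate the matrix order structures; we do not separate the state spaces, that
is, the probabilistic models of this particular scenario.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}

By Remark \ref{r_three}, for three players our theorem applies as soon as each
player leaves its own tensor factor untouched. For more players, the proof of
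Theorem \ref{th_refl} uses the product form of the algebras.

\begin{question}
Let $n\geq4$. Is every commuting correlation a limit of commuting correlations
on $H_1\otimes\dots\otimes H_n$ in which the operators of player $i$ commute
with $\cB(H_i)$?
\end{question}

Our examples originate in a group that is not hyperlinear. It would be
interesting to know whether an obstruction of this kind is necessary.

\begin{question}
Is there a tripartite commuting model, in which each of the three players
generates a von Neumann algebra with QWEP, whose correlation does not belong to
$\Q^{(2)}$?
\end{question}

The last question is not settled here even for two parties, where it concerns
the final assertion of the proposition on $\G_{2,3}$ in \cite[Section 8]{ACT}.

\begin{question}
Are the sets $\Q_{\cK}(\G_{2,3},\dots,\G_{2,3})$ pairwise distinct?
\end{question}

\end{document}
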